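# The exact complexity of modal logics of non-k-colourable graphs and of the unit-distance plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapirovsky proved that the modal logics of non-$k$-colourable graphs, in the language with the difference modality, are decidable. We show that they are EXPTIME-complete for $k\le 2$ and NEXPTIME-complete for $k\ge3$. He also asked whether the logic of the unit-distance graph of the plane is decidable, finitely axiomatizable or recursively enumerable, and whether it has the finite model property. All four answers are negative. The logic is complete for the level $\Pi^2_1$ of third-order arithmetic, even without the difference modality. Some formula of the basic modal language is valid in the plane exactly when the continuum hypothesis fails.

## 1. Introduction

A *digraph* is a nonempty set with a binary relation $R$; loops are allowed. It is a *graph* if $R$ is symmetric. The modality $\Diamond$ is interpreted by $R$, and $\langle\ne\rangle$ by inequality. We write $\exists\varphi$ for $\varphi\vee\langle\ne\rangle\varphi$, and $\forall$ for its dual. A formula is *unimodal* if it does not contain $\langle\ne\rangle$.

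Let $\mathcal D$ be the class of digraphs, $\mathcal G$ the class of graphs, and $\mathcal C$ the class of connected graphs with at least one edge. If $\mathcal K$ is one of these classes, let $L_k(\mathcal K)$ be the set of formulas valid in all non-$k$-colourable members of $\mathcal K$.

Let $L_{=1}$ be the bimodal logic of the plane, with two points adjacent when their distance is 1. Let $L^\Diamond_{=1}$ be its unimodal fragment. Let $L_{=1,r}$ be the unimodal logic of the subgraph induced by a disc of radius $r$.

### Previous results

Non-$k$-colourability is modally definable [7, 5], and the length of the defining formulas is studied in [2]. Shapirovsky [11, Theorems 1–4] proved that $L_k(\mathcal D)$, $L_k(\mathcal G)$ and $L_k(\mathcal C)$ are, in his notation,
$$\mathrm K_{\ne}+\chi_k^>,\qquad \mathrm{KB}_{\ne}+\chi_k^>,\qquad \mathrm{KB}_{\ne}+\{\chi_k^>,\mathrm{Con},\Diamond\top\}.$$
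His main theorem is that these logics have the exponential finite model property and are decidable. Guessing a model and checking that it is not $k$-colourable gives the upper bound $\mathrm{coNEXPTIME}^{\mathrm{NP}}$. I know of no better bound in the literature.

(Theorem 4 of [11] is worded for connected non-singleton graphs. A single looped vertex also validates its axioms, and its proof gives completeness for $\mathcal C$. Theorem A below holds with either convention, since $\langle\ne\rangle\top$ excludes singletons and our lower bounds do not use them.)

Problem 1 of [11] asks the four questions about $L_{=1}$ listed in the abstract. Problem 2 asks for an analysis of $L_{=1,r}$. Since then, Agnew et al. [1] have shown that the unimodal unit-distance logics of the spaces $\mathbb R^n$ are pairwise distinct. They also showed that the logic of the relation "distance $>1$" on the line is not finitely axiomatizable and lacks the finite model property. Harding and Shapirovsky [6] obtained axiomatizations and the finite model property for logics of connected metric spaces. Undecidability over the plane is known for a different language, with distance, topological and universal modalities [15].

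### New results

**Theorem A.** *Let $\mathcal K\in\{\mathcal D,\mathcal G,\mathcal C\}$. The logic $L_k(\mathcal K)$ is EXPTIME-complete for $k=1,2$ and NEXPTIME-complete for every $k\ge3$.*

Thus for $k\geq 3$ the satisfiability problem is coNEXPTIME-complete.

A $\Sigma^2_1$ sentence has the form $\exists P_1,\dots,P_m\subseteq\mathcal P(\mathbb N)\ \psi$, where $\psi$ is a sentence of second-order arithmetic with the extra predicates $P_j$. A $\Pi^2_1$ sentence is the negation of such a sentence. A set is *$\Pi^2_1$-hard* if the set of true $\Pi^2_1$ sentences is many-one reducible to it. It is *$\Pi^2_1$-complete* if there is also a reduction in the other direction.

**Theorem B.** *There is a constant $r_0$ such that the following hold.*

1. *$L_{=1}$ and $L^\Diamond_{=1}$ are $\Pi^2_1$-complete. For $r\ge r_0$, the logic $L_{=1,r}$ is $\Pi^2_1$-hard, and it is $\Pi^2_1$-complete if $r$ is rational. In particular, none of these logics is decidable, recursively enumerable or finitely axiomatizable.*
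2. *None of these logics has the finite model property.*
3. *There is a unimodal formula which, provably in ZFC, is valid in the plane if and only if the continuum hypothesis fails.*

This settles Problem 1 of [11], and answers the same questions for all sufficiently large discs in Problem 2. Small discs are not treated.

Section 2 proves Theorem A. Sections 3–6 prove Theorem B and are independent of Section 2.

## 2. Proof of Theorem A

### 2.1 Upper bounds

There is no need to guess a model. A version of Pratt's type elimination [10] computes the models that are hardest to colour.

**Lemma 1.** *Given $\varphi$ with $n$ subformulas, one can compute in exponential time a list of members of $\mathcal K$, each with at most $2^{n+1}$ vertices, such that:*

- *$\varphi$ is satisfiable in every member of the list;*
- *every member of $\mathcal K$ in which $\varphi$ is satisfiable has a homomorphism to a member of the list.*

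*Proof.* Let $\Sigma$ be the set of subformulas of $\varphi$, and let $\Sigma_0=\{\psi:\langle\ne\rangle\psi\in\Sigma\}$. For $c:\Sigma_0\to\{0,1,2\}$, a *$c$-type* is a set $t\subseteq\Sigma$ that respects the Boolean connectives and satisfies the following for all $\psi\in\Sigma_0$:

- if $c(\psi)=0$, then $\psi\notin t$;
- $\langle\ne\rangle\psi\in t$ iff either $c(\psi)=2$, or $c(\psi)=1$ and $\psi\notin t$.

Call $t$ *rare* if it contains some $\psi$ with $c(\psi)=1$. For each $c$ and each set $T$ of at most $n$ rare $c$-types, do the following.

1. Take one vertex for each type in $T$ and two vertices for each non-rare $c$-type.
2. Put an edge from a vertex of type $s$ to a vertex of type $t$ if $\psi\in t$ implies $\Diamond\psi\in s$ for all $\Diamond\psi\in\Sigma$. For $\mathcal G$ and $\mathcal C$, require this condition in both directions.
3. Repeatedly delete any vertex whose type contains some $\Diamond\psi$ but which has no successor whose type contains $\psi$.
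4. Read a valuation off the types. List the resulting digraph if it belongs to $\mathcal K$ and $\varphi$ is true somewhere in it. For $\mathcal C$, apply this test to each connected component separately.

There are $2^{O(n^2)}$ pairs $(c,T)$, so this takes exponential time. Step 4 ensures the first assertion.

Now let $\varphi$ be true somewhere in a model $M$ on a member of $\mathcal K$. Let $c(\psi)$ be the number of points satisfying $\psi$, capped at 2. Every type realized in $M$ is a $c$-type. Let $T$ be the set of realized rare types. Each of them is realized exactly once, and $|T|\le n$.

Vertices of realized types are never deleted, because their witnesses also have realized types. Sending each point of $M$ to a fixed vertex of its type is therefore a homomorphism. If $\mathcal K=\mathcal C$, the image is connected and has an edge, and two vertices of the same type have the same neighbours. So all vertices of realized types lie in one component, and we restrict to it.

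For $\psi\in\Sigma_0$, the number of remaining vertices whose type contains $\psi$, capped at 2, equals $c(\psi)$. This is clear for $c(\psi)=0$. For $c(\psi)=1$, such a type is rare, and exactly one member of $T$ contains $\psi$. For $c(\psi)=2$, two points satisfying $\psi$ have either different types or the same non-rare type, and both cases give two vertices.

By induction on $\psi\in\Sigma$, a vertex now satisfies $\psi$ iff its type contains $\psi$. The case of $\Diamond$ uses steps 2 and 3, and the case of $\langle\ne\rangle$ uses the count above. So this digraph is listed. ∎

Colourings pull back along homomorphisms. Hence $\neg\varphi\in L_k(\mathcal K)$ iff every digraph on the list is $k$-colourable. This can be checked in NEXPTIME, and in EXPTIME when $k\le2$.

The same argument applies to any subclass of $\mathcal K$ that contains $G'\in\mathcal K$ whenever it contains a digraph with a homomorphism to $G'$. The logic of such a class has the finite model property, and it is decidable if membership of finite digraphs in the class is decidable.

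### 2.2 EXPTIME-hardness for every $k$

It is EXPTIME-hard to decide, for unimodal $\alpha$ and $\psi$, whether some Kripke model makes $\alpha$ true somewhere and $\psi$ true everywhere [4, 12].

Take fresh variables $r_j$ for $j\in\mathbb Z/3$, and put $r=\bigvee_jr_j$. Let the translation $\beta\mapsto\beta^\circ$ fix variables, commute with the Boolean connectives, and satisfy
$$(\Diamond\beta)^\circ=\bigvee_j\bigl(r_j\wedge\Diamond(r_{j+1}\wedge\beta^\circ)\bigr).$$
Consider the formula $\exists(r\wedge\alpha^\circ)\wedge\forall(r\to\psi^\circ)$. From any model of it we get a model for $\alpha,\psi$ by keeping the $r$-points and the edges that go from an $r_j$-point to an $r_{j+1}$-point.

Conversely, given a model for $\alpha,\psi$ on $(X,R)$, form the graph on $X\times\mathbb Z/3$ with edges $\{(x,j),(y,j+1)\}$ for $xRy$. Lift the valuation, and let $r_j$ mark layer $j$. Add a clique of $k+1$ vertices, joined to everything, on which $r$ is false. This graph is connected and not $k$-colourable, and it satisfies the formula. The reduction therefore works for all three classes. Since EXPTIME is closed under complement, $L_k(\mathcal K)$ is EXPTIME-hard.

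### 2.3 NEXPTIME-hardness for $k\ge3$

We use a succinct colouring problem, in the spirit of [9]. The following tiling problem is NEXPTIME-complete [3, §6.1]. The input is a finite set of tiles, horizontal and vertical compatibility relations, and tiles $t_0,\dots,t_{n-1}$. The question is whether the torus $(\mathbb Z/2^n)^2$ has a tiling with $t_j$ at $(j,0)$ for all $j<n$.

Let $e_1,e_2$ be the unit vectors of the torus. A tiling exists iff there is a truth assignment to variables $x_{t,z}$ that makes each $x_{t_j,(j,0)}$ true and satisfies the following clauses at every cell $z$:
$$\bigvee_t x_{t,z},\qquad \neg x_{t,z}\vee\neg x_{t',z+e_l}\quad(t,t'\text{ incompatible in direction }e_l).$$

Build a graph $G$ by the usual reduction from satisfiability to colouring.

- The *palette* is a $k$-clique with three distinguished vertices $\mathsf t,\mathsf f,\mathsf b$. Its other vertices are joined to all other vertices of $G$.
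- The literals $x_{t,z}$ and $\neg x_{t,z}$ are vertices joined to each other and to $\mathsf b$.
- An *OR gate* is a new triangle $u,v,o$. The vertex $u$ is joined to the first input, $v$ to the second input, and the output $o$ to $\mathsf b$.
- Each clause at each cell gets its own chain of OR gates, whose last output is joined to $\mathsf f$. (In a one-literal clause, repeat the literal.)
- The vertices $x_{t_j,(j,0)}$ are joined to $\mathsf f$.

Name the colours after the palette vertices. If both inputs of a gate have colour $\mathsf f$, its output must have colour $\mathsf f$. If some input has colour $\mathsf t$, its output can have colour $\mathsf t$. So $G$ is $k$-colourable iff a tiling exists. Also $G\in\mathcal C$.

The non-palette vertices are pairs $(a,z)$, where $z$ is a cell and $a$ is one of polynomially many *labels*. A label specifies a literal or a position in the gadget of a clause scheme. For each ordered pair of labels $a,a'$, either there are no edges between them, or there is $d\in\{0,\pm e_1,\pm e_2\}$ such that $(a,z)$ and $(a',z')$ are adjacent exactly when $z'=z+d$.

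Take a variable $q_a$ for each label and each palette vertex, and variables $s_1,\dots,s_{2n}$ for the bits of $z$. Let $\beta^d_j$ be a Boolean formula for the $j$th bit of $z+d$. For a palette vertex $c$, let $\gamma_c$ be a Boolean formula describing its neighbours in $G$. All these formulas can be taken of polynomial size. Let $\varphi$ be $\forall$ applied to the conjunction of:

- "exactly one $q_a$ holds";
- $q_a\to\Box\neg q_{a'}$, for labels with no edges between them;
- $q_a\wedge\beta_j^d\to\Box(q_{a'}\to s_j)$ and $q_a\wedge\neg\beta_j^d\to\Box(q_{a'}\to\neg s_j)$, for labels with offset $d$ and all $j$;
- $q_c\to\Box\gamma_c$ and $\Diamond q_c\to\gamma_c$, for palette vertices $c$.

The formula $\varphi$ holds in $G$ under the natural valuation. In any model of $\varphi$, on any digraph, reading off the variables gives a homomorphism to $G$. Hence $\neg\varphi\in L_k(\mathcal K)$ iff $G$ is $k$-colourable, that is, iff a tiling exists. This proves Theorem A. ∎

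## 3. Naming points in the plane

The proof of Theorem B has three stages. We first show that unimodal formulas can express systems of set equations with geometric constants. We then use such systems to define all effectively closed subsets of a small arc. Finally we interpret third-order arithmetic on a Cantor set in that arc.

Identify the plane with $\mathbb C$, and let $B(x,r)$ be the closed disc of radius $r$ about $x$. For a set $X$, let $\Diamond X$ be the set of neighbours of points of $X$. For $n\ge2$ we have $\Diamond^nX=\bigcup_{x\in X}B(x,n)$.

**Lemma 2.** *For $n\ge2$ there is a unimodal formula $\mathrm{Nom}_n(p)$, with auxiliary variables, that has the following properties in the plane.*

1. *If it is true at $x$, then $x$ is the unique $p$-point of $B(x,2n)$.*
2. *If $p$ denotes $\{x\}$, the auxiliary variables can be valued so that it is true at $x$.*

*Proof.* For $j=1,\dots,5$ put
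$$\alpha_j=\Diamond(\Diamond^np\wedge\Diamond^nq_j),$$
$$\beta_j=\bigl(\alpha_j\wedge c_j\to\Box(\alpha_j\to\neg c_j)\bigr)\wedge\bigl(\alpha_j\wedge\neg c_j\to\Box(\alpha_j\to c_j)\bigr).$$
Thus $\beta_j$ says that $c_j$ properly 2-colours the $\alpha_j$-points. Define
$$\mathrm{Nom}_n(p)=p\wedge\bigwedge_j\Diamond^{2n}\Bigl(q_j\wedge\bigwedge_{l\ne j}\neg\Diamond^{2n}q_l\Bigr)\wedge\bigwedge_j\Box^{3n+2}\beta_j .$$
The middle conjunct is a packing formula of the kind used in [1].

(1) There are $q_j$-points $a_j\in B(x,2n)$ whose pairwise distances exceed $2n$. We claim that no $p$-point $y$ satisfies $|y-a_j|<2n$.

Otherwise the midpoint $m$ of $y$ and $a_j$ is an interior point of $\Diamond^np\wedge\Diamond^nq_j$. Then $\alpha_j$ holds on every circle about $m$ whose radius $r$ is close enough to 1. These circles lie in $B(x,3n+2)$. A unit chord of such a circle subtends the angle $2\arcsin(1/(2r))$, and we can choose $r$ so that this angle is $2\pi l/s$ with $s$ odd. That circle contains a closed walk of odd length, contradicting $\beta_j$. The claim follows.

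Taking $y=x$ shows that $|a_j-x|=2n$ for all $j$. Seen from $x$, the five gaps between consecutive points $a_j$ all exceed $60^\circ$, so each is less than $120^\circ$. Let $0<d=|y-x|\le2n$. Some $a_j-x$ makes an angle $\theta<60^\circ$ with $y-x$, and then
$$|y-a_j|^2=4n^2+d^2-4nd\cos\theta<4n^2 .$$
By the claim, $y$ is not a $p$-point.

(2) Let the $q_j$ denote the five vertices of a regular pentagon with centre $x$ and circumradius $2n$. Then $\Diamond^np\wedge\Diamond^nq_j$ is a single point, so $\alpha_j$ is a unit circle. As a graph, this circle is a disjoint union of hexagons. Let $c_j$ be a 2-colouring of it. ∎

Call a set *elementary* if it is a Boolean combination of open and closed discs with algebraic centres and positive integer radii. Let $\mathcal Z$ be a finite family of bounded elementary sets. The *$\mathcal Z$-terms* are generated by
$$\tau::=Z\mid Z\cap X\mid Z\cap\Diamond\tau\mid\tau\cup\tau\mid\tau\cap\tau\mid\tau\setminus\tau,$$
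where $Z\in\mathcal Z$ and $X$ is an unknown subset of the plane. Every term denotes a subset of $\bigcup\mathcal Z$. A *$\mathcal Z$-system* is a finite set of equations between $\mathcal Z$-terms.

We use the following theorem of Tyszka [14, Theorem 1]. *If $a,a'$ are points of the plane at algebraic distance, there is a finite set containing them such that every map from this set to the plane that preserves unit distances also preserves $|a-a'|$.*

**Lemma 3.** *For each $\mathcal Z$ there are a unimodal formula $\nu$, integers $b,r_0\geq 2$, and a computable translation $\tau\mapsto\tau^*$ of $\mathcal Z$-terms into unimodal formulas, such that $\bigcup\mathcal Z\subseteq B(0,b-1)$ and the following hold. Let $V$ be the plane or a disc of radius at least $r_0$.*

1. *$\nu$ is satisfiable in $V$.*
2. *Suppose $\nu$ is true at $x$ in a model on $V$. After moving the model by an isometry, we have $x=0$ and $B(0,b)\subseteq V$, and each $\tau^*$ defines $\tau$ within $B(0,b)$. Here an unknown $X$ is interpreted by a variable $p_X$ that does not occur in $\nu$.*
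3. *A $\mathcal Z$-system $\{\tau_j=\sigma_j\}_j$ is solvable iff $\nu\wedge\Box^b\bigwedge_j(\tau_j^*\leftrightarrow\sigma_j^*)$ is satisfiable in $V$.*

*Proof.* Choose $b\ge2$ with $\bigcup\mathcal Z\subseteq B(0,b-1)$. Let $A$ consist of $0$ and the centres used to describe $\mathcal Z$.

*The translation.* Suppose $p_a$ denotes $\{a\}$, and let $r\geq1$ be an integer. Then $\Box\Diamond^{r+1}p_a$ defines $B(a,r)$. The formula $o_a=\Box\Diamond^2p_a\wedge\neg\Diamond p_a$ defines the open unit disc about $a$, and $\Box^2\Diamond^{r+1}o_a$ defines the open disc of radius $r$. So each $Z\in\mathcal Z$ is defined by a formula $Z^*$ in the variables $p_a$, $a\in A$. Let $d$ bound the modal depths of these formulas. Put
$$(Z\cap X)^*=Z^*\wedge p_X,\qquad (Z\cap\Diamond\tau)^*=Z^*\wedge\Diamond\tau^*,$$
and translate the Boolean operations directly. All neighbours of points of $Z$ lie in $B(0,b)$. So if each $Z^*$ defines $Z$ within $B(0,b)$, then by induction each $\tau^*$ defines $\tau$ there.

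*Fixing the centres.* Apply Tyszka's theorem to all pairs from $A$. We get a finite $A'\supseteq A$ such that every map on $A'$ that preserves unit distances is an isometry on $A$. Choose an integer $l\ge b+d$ with $A'\subseteq B(0,l)$. Using disjoint sets of auxiliary variables, put
$$\nu_0=p_0\wedge\bigwedge_{a\in A'}\Diamond^l\mathrm{Nom}_{l+1}(p_a)\wedge\bigwedge_{\substack{a,a'\in A'\\|a-a'|=1}}\Diamond^l(p_a\wedge\Diamond p_{a'}).$$
By Lemma 2, $\nu_0$ can be made true at $0$ in the plane with $p_a$ denoting $\{a\}$.

Conversely, let $\nu_0$ be true at $x$ in the plane. By Lemma 2, each $p_a$ holds at exactly one point $f(a)$ of $B(x,l+1)$. We have $f(0)=x$, and $f$ preserves unit distances. So $f|_A$ extends to an isometry of the plane. After we undo this isometry, each $Z^*$ defines $Z$ within $B(0,b)$, because $l\ge b+d$.

*Staying away from the boundary.* Let the integer $e\geq b+d$ bound the modal depth of $\nu_0$. Choose integers $s,t$ with $\sqrt2(s+e)+6\le t<\sqrt3\,s$. With fresh variables $g_1,g_2,g_3$, put
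$$\delta=\bigwedge_{j}\Diamond^s\Bigl(g_j\wedge\bigwedge_{j'\ne j}\ \bigwedge_{0\le m\le t}\neg\Diamond^mg_{j'}\Bigr),\qquad\nu=\nu_0\wedge\delta,\qquad r_0=s+e.$$
An equilateral triangle of circumradius $s$ shows that $\delta$ can be made true at the centre of $V$, or at $0$ if $V$ is the plane.

We claim that if $\delta$ is true at $x$ in a disc $V$, then $B(x,e)\subseteq V$. First, two points of $V$ at distance $D$ are joined by a walk in $V$ of length at most $D+6$. To see this, move each point by at most one step into the concentric disc whose radius is smaller by 1. Take unit steps along the segment between the new points, and finish with two steps through a common neighbour.

Suppose now that $B(x,e)\not\subseteq V$. By convexity, in suitable coordinates centred at $x$, the set $V\cap B(x,s)$ lies in $[-s,s]\times[-e,s]$. This rectangle is the union of two rectangles of diameter at most $\sqrt2(s+e)$. Two of the three witnesses for $\delta$ lie in the same one, so they are joined by a walk of length at most $t$. This contradicts $\delta$ and proves the claim.

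When $B(x,e)\subseteq V$, the formula $\nu_0$ at $x$ and the formulas $Z^*$ on $B(x,b)$ are evaluated exactly as in the plane. This gives (1) and (2). Moreover $\Box^b$ at $x$ ranges over $B(x,b)$, so (2) gives the "if" direction of (3). For the other direction, centre $V$ at $0$, use the intended valuation for $\nu$, and let each $p_X$ denote the part of the solution $X$ lying in $V$. ∎

## 4. Operations on an arc

Put
$$\zeta(t)=\frac{1+it}{1-it}=e^{2i\arctan t},\qquad\rho=e^{i\pi/3}.$$

**Lemma 4.** *There are rationals $0<2\eta<\varepsilon\le1/4$, a bounded elementary set $U$, and a function $F:[0,\eta]^2\to[0,\varepsilon]$ with the following properties.*

1. *For $y,z\in[0,\eta]$ and $x\in[0,\varepsilon]$, we have $x=F(y,z)$ iff the points*
$$\zeta(z),\qquad\rho-1+\zeta(y),\qquad\rho^2-1+\zeta(x)$$
*have a common neighbour in $U$.*
2. *$F(y,z)=yH(y,z)$, where $H$ is continuous and $1/2<H<2$. Moreover $H$ is strictly increasing in $z$, and $F$ is strictly increasing in $y$.*

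*Proof.* Consider the three equations saying that $w$ has squared distance 1 from each of these points. They hold at $w=x=y=z=0$. Write $\langle\cdot,\cdot\rangle$ for the real inner product. We have $\zeta'(0)=2i$ and $\langle\rho,2i\rangle=\langle\rho^2,2i\rangle=\sqrt3$. The linearization in $(w,x)$ at the origin is therefore
$$\langle1,\dot w\rangle=0,\qquad\langle\rho,\dot w\rangle=0,\qquad\langle\rho^2,\dot w\rangle=\sqrt3\,\dot x,$$
which has only the zero solution.

Apply the implicit function theorem. Take a sufficiently small neighbourhood $U$ of $0$ and a sufficiently small rational $\varepsilon\le 1/4$. For all $(y,z)$ close enough to the origin there is exactly one solution $(w,x)\in U\times[-\varepsilon,\varepsilon]$, and it is analytic in $(y,z)$. We can take $U$ to be an intersection of four open unit discs with rational centres. Write $x=F(y,z)$.

For $y=0$ the solution is $w=x=0$. So $F=yH$ with $H$ analytic. Differentiating the equations in $y$ at $(0,z)$ gives
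$$\langle\zeta(z),\dot w\rangle=0,\qquad\langle\rho,\dot w\rangle=\sqrt3,\qquad\langle\rho^2,\dot w\rangle=\sqrt3\,H(0,z).$$
Thus $\dot w$ is a real multiple of $i\zeta(z)$. With $\theta=2\arctan z$ we obtain
$$H(0,z)=\frac{\langle\rho^2,i\zeta(z)\rangle}{\langle\rho,i\zeta(z)\rangle}=\frac{\sqrt3+\tan\theta}{\sqrt3-\tan\theta}.$$
At the origin, therefore, $H=\partial_yF=1$ and $\partial_zH>0$. Any sufficiently small rational $\eta$ works. ∎

Fix these objects, and put $I=(0,\varepsilon]$ and $J=(0,\eta]$. By Lemma 4(1), $F$ is definable without parameters in the ordered field of reals. First-order statements about $F$ with rational parameters are thus decidable, by Tarski's theorem [13].

For $a\in\Lambda=\mathbb Z\rho+\mathbb Z\rho^2$ and an integer $r\ge1$, let
$$\Gamma_{a,r}=\{a+r\zeta(t):t\in I\}.$$
Note that $1=\rho-\rho^2\in\Lambda$. These arcs are elementary, as are their subarcs with rational parameter endpoints. Indeed, a closed minor arc is cut from its circle by the reflection of the disc in the chord, and an algebraic point is the intersection of two tangent discs.

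We identify $I$ with $\Gamma_{0,1}$. From now on all unknowns are intersected with this arc, so they range over subsets of $I$.

An operation $\Phi:\mathcal P(I)^m\to\mathcal P(I)$ is *definable* if there is a system, over some finite $\mathcal Z$, with the following property: values of its unknowns $X_1,\dots,X_m,Y$ extend to a solution iff $Y=\Phi(X_1,\dots,X_m)$. The case $m=0$ gives the notion of a definable set. By introducing fresh unknowns, we may compose definable operations and use them inside systems. The Boolean operations, the set $\{\varepsilon\}$, and subintervals of $I$ with rational endpoints are definable.

**Lemma 5.** *The following operations are definable.*

1. *$X\mapsto I\cap pX$ and $X\mapsto X/p$, for every integer $p\ge2$.*
2. *For $X\subseteq I$ and $Y,Z\subseteq J$, the operations giving*
$$F(Y,Z),\qquad\{z\in J:\exists y\in Y\ F(y,z)\in X\},\qquad\{y\in J:\exists z\in Z\ F(y,z)\in X\}.$$

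*Proof.* Let $t,t'\in I$, and write $\xi=\zeta(t)$ and $\omega=\zeta(t')$. The points $a+r\xi$ and $a+(r+1)\omega$ are adjacent iff $t=t'$. For $|u|=1$ we have
$$|u+r(\omega-\xi)|^2-1=\frac{r(\omega-\xi)}{\omega\xi}\bigl(\bar u\omega\xi-u-r(\omega-\xi)\bigr).$$
So $a+r\xi$ and $a+u+r\omega$ are adjacent iff $t=t'$ or
$$\bar u\omega\xi-u=r(\omega-\xi).\tag{1}$$
These are the parallelogram and antiparallelogram positions familiar from Kempe's linkages.

Let $r=1$ and $u\in\{\pm\rho,\pm\rho^2\}$. Then (1) is impossible, since $|\bar u-u|=\sqrt3$ while $|\omega\xi-1|+|\omega-\xi|\le6\varepsilon<\sqrt3$. Consequently a composition of terms of the form $\Gamma_{a,r}\cap\Diamond(\cdot)$ can *copy* a set of parameters from any of our arcs to any other. It passes to radius 1, moves the centre in steps $\pm\rho,\pm\rho^2$, and then passes to the required radius.

For part 2, copy the two given sets to the corresponding arcs of Lemma 4. Take their common neighbours in $U$, take the neighbours of that set on the third arc, and copy back. For the last two operations, intersect the result with $J$.

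For part 1, let $u=1$ and $r\ge2$. Equation (1) becomes $t+t'=r(t'-t)$, that is, $t'=\lambda t$ with $\lambda=(r+1)/(r-1)$. Passing from $\Gamma_{0,r}$ to $\Gamma_{1,r}$ in one step, and copying before and after, gives a term for
$$\Delta(X)=I\cap(X\cup\lambda X).$$
Introduce an unknown $E$ with the equations $\Delta(E)=\Delta(I\setminus E)=I$. They say that for each $t\in I$ exactly one of $t$ and $t/\lambda$ lies in $E$. One solution is $E=\bigcup_{j\ge0}(\varepsilon\lambda^{-2j-1},\varepsilon\lambda^{-2j}]$. For every solution,
$$I\cap\lambda X=\bigl(\Delta(X\cap E)\setminus E\bigr)\cup\bigl(\Delta(X\setminus E)\cap E\bigr).$$
For $r=2j+1$ we have $\lambda=(j+1)/j$. Composing these operations for $j=1,\dots,p-1$ defines $I\cap pX$. Finally, $X/p$ is the unique $Y\subseteq(0,\varepsilon/p]$ with $I\cap pY=X$. ∎

## 5. Defining effective sets

Let $S=\{\varepsilon2^{-m}3^{-n}:m,n\in\mathbb N\}$. Call a subset of $S$ *decidable* if its set of exponent pairs is decidable.

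**Lemma 6.** *Every decidable subset of $S$ is definable.*

*Proof.* We use Minsky's counter machines and their coding by prime powers [8]. Take a deterministic machine with $d\ge2$ counters that decides the set of exponent pairs. It starts with the input in its first two counters and zero in the others. Code the counter values $(n_1,\dots,n_d)$ by $\varepsilon\prod_jp_j^{-n_j}$, where $p_j$ is the $j$th prime.

The set $N$ of all codes solves $N=\{\varepsilon\}\cup\bigcup_{j\le d}N/p_j$. It is the only solution in $I$, because the equation determines membership of $t$ from membership of points $\ge2t$. So $N$ is definable. The same argument with $d=2$ shows that $S$ is definable.

For each state $q$ take an unknown $X_q\subseteq N$, with the following equation.

| Instruction at $q$ | Equation |
|---|---|
| accept | $X_q=N$ |
| reject | $X_q=\varnothing$ |
| increment counter $j$ and go to $q'$ | $X_q=N\cap p_jX_{q'}$ |
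| if counter $j$ is zero go to $q'$, otherwise decrement it and go to $q''$ | $X_q=(X_{q'}\setminus (N/p_j))\cup (X_{q''}/p_j)$ |

The sets of codes from which the machine eventually accepts form a solution. In any solution, the truth value of "the current code belongs to $X_q$ for the current state $q$" is unchanged by a computation step. The machine halts on every input. So in every solution, $S\cap X_{\mathrm{start}}$ is the required set. ∎

The set $S$ accumulates only at $0$. The next lemma uses $F$ to magnify information stored near $0$ to the whole of $J$.

**Lemma 7.** *If $O\subseteq(0,\eta)$ is the union of a computably enumerable family of rational open intervals, then $O$ is definable.*

*Proof.* We may assume $O\ne\varnothing$. Since $\log3/\log2$ is irrational, for every $\delta>0$ finitely many of the numbers $n\log3$, $n\in\mathbb N$, are $\delta$-dense modulo $\log2$. Hence:

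(∗) If $0<c<c'$, then $[cy,c'y]$ meets $S$ for all sufficiently small $y>0$.

Let $0<a'<a<b<b'<\eta$ be rational. We claim that there are arbitrarily small $y,y',y''\in S\cap J$ with
$$F(y,a')<F(y',0)<F(y,a),\qquad F(y,b)<F(y'',\eta)<F(y,b').\tag{2}$$
Put $h(z)=H(0,z)$, and choose $c<c'$ in the open interval $(h(a')/h(0),\,h(a)/h(0))$. By continuity of $H$, the first pair of inequalities holds whenever $y$ is small enough and $y'/y\in[c,c']$. By (∗), such a $y'$ can be found in $S$. The same argument with the interval $(h(b)/h(\eta),\,h(b')/h(\eta))$ gives $y''$. Both $y'$ and $y''$ tend to $0$ with $y$, which proves the claim.

By monotonicity of $F$, (2) implies $y''<y<y'$. Therefore
$$F(y',J)\cap F(y'',J)=\bigl(F(y',0),\,F(y'',\eta)\bigr],$$
and so
$$[a,b]\subseteq\{z\in J:F(y,z)\in F(y',J)\cap F(y'',J)\}\subseteq(a',b').\tag{3}$$

Enumerate all rational quadruples as above for which $(a',b')$ lies in one of the given intervals. The corresponding intervals $[a,b]$ cover $O$. For the $n$th quadruple, search for a triple $(y_n,y_n',y_n'')$ from $S\cap J$ that satisfies (2), with every entry less than a quarter of every entry of the earlier triples. The search terminates by the claim, and it is effective by Tarski's theorem.

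The three resulting sequences are computable and decrease to $0$. Their ranges $Y,Y',Y''$ are thus decidable subsets of $S$, and are definable by Lemma 6. Since $F(v,J)\subseteq(v/2,2v)$, the sets $F(v,J)$ for entries $v$ of different triples are disjoint. Hence (3) gives
$$O=\{z\in J:\exists y\in Y\ \ F(y,z)\in F(Y',J)\cap F(Y'',J)\}.$$
This set is definable by Lemma 5. ∎

A relation $Q\subseteq2^{\mathbb N}\times2^{\mathbb N}$ is *effectively closed* if it is the set of branches of a decidable tree of pairs of binary strings of equal length. For $X\subseteq2^{\mathbb N}$ put
$$\langle Q\rangle X=\{u:\exists v\in X\ (u,v)\in Q\}.$$

**Lemma 8.** *There is an injection $\beta:2^{\mathbb N}\to I$ with definable image such that, for every effectively closed $Q$, the operation $X\mapsto\beta\bigl(\langle Q\rangle\beta^{-1}(X)\bigr)$ is definable.*

*Proof.* We compute nondegenerate closed rational intervals $A_s,B_s$, indexed by binary strings, with three properties:

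- extending a string passes to a subinterval;
- the intervals at level $n$ have length at most $2^{-n}$;
- for each $n$, the $4^n$ intervals $F(A_s,B_t)$ with $|s|=|t|=n$ are pairwise disjoint.

Start with $A_\varnothing=B_\varnothing=[\eta/4,\eta/2]$. Then $F(A_\varnothing,B_\varnothing)\subseteq(0,\eta)$.

For the next level, consider all ways of choosing, for each string of that length, points $a_s$ and $b_t$ in the interiors of the parent intervals. If $(s,t)\ne(s',t')$, the equation $F(a_s,b_t)=F(a_{s'},b_{t'})$ defines a closed nowhere dense set of choices. This is because some variable occurs on only one side, and $F$ is strictly increasing in each argument on $J^2$. So some choice avoids all these finitely many equations. Small rational intervals around the chosen points have the required properties. Suitable intervals can therefore be found by search, using Tarski's theorem.

Let $\alpha(u)$ and $\beta(u)$ be the unique points of $\bigcap_nA_{u|n}$ and $\bigcap_nB_{u|n}$. The map $(u,v)\mapsto F(\alpha(u),\beta(v))$ is injective, and hence so are $\alpha$ and $\beta$. If $T$ is a decidable tree for $Q$, then nestedness and disjointness give
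$$C_Q:=\{F(\alpha(u),\beta(v)):(u,v)\in Q\}=\bigcap_n\ \bigcup_{(s,t)\in T,\ |s|=n}F(A_s,B_t).$$
Each finite union on the right is closed, and we can decide whether a rational open interval misses it. So Lemma 7 applies to $(0,\eta)\setminus C_Q$, and $C_Q$ is definable. The same argument shows that
$$\alpha(2^{\mathbb N})=\bigcap_n\bigcup_{|s|=n}A_s\qquad\text{and}\qquad\beta(2^{\mathbb N})=\bigcap_n\bigcup_{|s|=n}B_s$$
are definable.

Given $X$, use Lemma 5 to form
$$X_1=\{y\in\alpha(2^{\mathbb N}):\exists z\in X\cap\beta(2^{\mathbb N})\ \ F(y,z)\in C_Q\},$$
$$X_2=\{z\in\beta(2^{\mathbb N}):\exists y\in X_1\ \ F(y,z)\in C_{=}\},$$
where $C_=$ is the set $C_Q$ for the equality relation. By injectivity, $X_1=\alpha(\langle Q\rangle\beta^{-1}(X))$ and $X_2=\beta(\langle Q\rangle\beta^{-1}(X))$. ∎

## 6. Proof of Theorem B

### Hardness

Consider the structure $\mathfrak N$ with universe $\mathcal P(\mathbb N)$ and relations
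$$a\subseteq b,\qquad a+b\subseteq c,\qquad a\cdot b\subseteq c,$$
where sums and products of sets are taken elementwise. Singletons are definable from inclusion, and we use them to represent numbers. Every $\Sigma^2_1$ sentence can thus be effectively rewritten as
$$\exists P_1,\dots,P_m\quad(\mathfrak N,P_1,\dots,P_m)\models\psi,\tag{4}$$
where $\psi$ is a first-order sentence with variables $v_j$, $j\in\mathbb Z$. We express equality by two inclusions. By introducing quantified copies of variables, we may assume that no atomic formula repeats a variable.

We now eliminate variables in the manner of Tarski and Quine. Identify the space of assignments $\Omega=\mathcal P(\mathbb N)^{\mathbb Z}$ computably with $2^{\mathbb N}$, and then with a subset of $I$ through $\beta$. The following finitely many relations between $u,u'\in\Omega$ are effectively closed:

- $u'=u\circ\pi$, where $\pi$ is the shift of $\mathbb Z$, its inverse, or the transposition $(0\ 1)$;
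- the relation $E$, given by $u_j=u'_j$ for all $j\ne0$;
- the relation $E'$, given by $u_0=u'_0$;
- equality restricted to each of the sets $\{u:u_0\subseteq u_1\}$, $\{u:u_0+u_1\subseteq u_2\}$ and $\{u:u_0\cdot u_1\subseteq u_2\}$.

By Lemma 8, the set $\Omega$ and the operations $\langle Q\rangle$ for these relations are definable. Fix defining systems for them, and one finite family $\mathcal Z$ containing all their constants. We also include in $\mathcal Z$ the finitely many constants used below for the finite model property. None of this depends on the sentence (4).

The shift and $(0\ 1)$ generate a group containing all finitary permutations $\pi$ of $\mathbb Z$. So each operation $\hat\pi X=\{u:u\circ\pi\in X\}$ is a composition of the fixed operations, and this composition can be found effectively.

For each $P_l$ take an unknown $X_l$ with the equation $X_l=\langle E'\rangle X_l$. Its solutions are exactly the sets $\{u:u_0\in P\}$ with $P\subseteq\mathcal P(\mathbb N)$.

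For each subformula of $\psi$, we express its set of satisfying assignments using the fixed operations.

- An atomic formula gives $\hat\pi X_l$, or $\hat\pi\langle Q\rangle\Omega$ where $Q$ is one of the restricted equalities.
- Boolean connectives give Boolean operations relative to $\Omega$.
- The quantifier $\exists v_j$ gives $\hat\pi\langle E\rangle\hat\pi$, where $\pi$ exchanges $0$ and $j$.

Add the equation saying that the set for $\psi$ equals $\Omega$. Replace each use of a fixed operation by a copy of its defining system with fresh unknowns. We have computed a $\mathcal Z$-system that is solvable iff (4) is true.

Apply Lemma 3 to $\mathcal Z$; this fixes $r_0$. We obtain a unimodal formula that is satisfiable iff (4) is true, both in the plane and in every disc of radius at least $r_0$. Its negation is valid iff (4) is false. This proves $\Pi^2_1$-hardness for all the logics in the theorem.

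### The upper bound

Code points of the plane by subsets of $\mathbb N$. Equality, unit distance and membership in a disc of rational radius about $0$ are definable in second-order arithmetic. A valuation of finitely many variables is a tuple of subsets of $\mathcal P(\mathbb N)$. The standard translation therefore expresses satisfiability of a given formula by a $\Sigma^2_1$ sentence.

A finitely axiomatizable logic is recursively enumerable, and no recursively enumerable set is $\Pi^2_1$-hard. This completes part 1.

### Failure of the finite model property

In the proof of Lemma 5, take $r=3$ and pass in one step from $\Gamma_{1,3}$ to $\Gamma_{0,3}$. Together with copying, this gives a term without auxiliary unknowns for $\Delta'(X)=X\cup X/2$. The $\mathcal Z$-terms
$$\sigma_n=(\Delta')^{n+1}(\{\varepsilon\})\setminus(\Delta')^n(\{\varepsilon\})$$
have no unknowns, and they denote the distinct singletons $\{\varepsilon2^{-n-1}\}$.

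Let $L$ be any of the logics in the theorem. By Lemma 3, $\neg\nu\notin L$, while $L$ contains
$$\nu\to\Diamond^b\sigma_n^*\qquad\text{and}\qquad\nu\to\Box^b\neg(\sigma_m^*\wedge\sigma_n^*)\quad(m\ne n).$$
Any $L$-frame in which $\nu$ is satisfiable therefore has infinitely many points. So no finite $L$-frame refutes $\neg\nu$. This proves part 2.

### The continuum hypothesis

The continuum hypothesis holds iff $\mathcal P(\mathbb N)$ has a linear order in which every element has at most countably many predecessors. This is a $\Sigma^2_1$ sentence, because pairs and countable sequences of subsets of $\mathbb N$ can be coded by single subsets. Apply the reduction above to this sentence and negate the resulting formula.

The required properties of the fixed geometric data, namely $\varepsilon$, $\eta$, $U$ and the unit-distance graph on $A'$, are sentences of the complete theory of real closed fields. The rest of the correctness proof takes place in ZFC. So ZFC proves that the formula is valid in the plane iff the continuum hypothesis fails. This proves part 3. ∎
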